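\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CK}{C^1(K)}
\newcommand{\Cr}{C^1(\R^d|K)}
\newcommand{\J}{\mathcal{J}^1(K)}
\newcommand{\E}{\mathscr{E}^1(K)}
\newcommand{\Dd}{\mathscr{D}(\R^d)}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}

\title[Smooth approximation on compact sets]{Smooth approximation of differentiable functions on compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frerick, Loosveldt and Wengenroth deduced from Smirnov's decomposition of vector measures that restrictions of smooth functions are dense in $\CK$ for every compact set $K\subseteq\R^d$. We give a one-page proof which needs only the definition of the derivative and a finite subcover. The approximating function is a smoothed maximum of finitely many paraboloids.
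\end{abstract}

\maketitle

\section{Introduction}

The definition of a derivative makes sense on sets which are not open. Let $K\subseteq\R^d$ be compact and non-empty. A continuous map $df:K\to\R^d$ is called a \emph{continuous derivative} of $f:K\to\R$ if, for each $x\in K$,
\begin{equation}\label{differ}
f(y)=f(x)+\langle df(x),y-x\rangle+o(|y-x|)\qquad\text{as $y\to x$ in $K$.}
\end{equation}
This forces $f$ to be continuous, but it need not determine $df$. Following \cite{FLW}, we therefore work with the space $\J$ of all such pairs $(f,df)$, called jets, and set
\[
\|(f,df)\|_{\J}=\|f\|_K+\|df\|_K ,
\]
where $\|g\|_K=\sup_{y\in K}|g(y)|$ and $|\cdot|$ is the euclidean norm. The first components of the jets form the space $\CK$, and $\|f\|_{\CK}$ is the infimum of $\|(f,df)\|_{\J}$ over all continuous derivatives of $f$.

No uniformity in $x$ is required in \eqref{differ}. The jets for which it does hold uniformly form Whitney's space $\E$, and by \cite{Whi} their first components are the elements of $\Cr=\{g|_K: g\in C^1(\R^d)\}$. This space can be smaller than $\CK$, whose members need not even be Lipschitz continuous. Nevertheless, Frerick, Loosveldt and Wengenroth \cite[Theorem 4.2 and its proof]{FLW} showed that the jets of test functions $\varphi\in\Dd$ are dense in $\J$ for every $K$. In particular, $\E$ is dense in $\J$ and $\Cr$ is dense in $\CK$.

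Their proof, the only one we know of, is by duality. The theorems of Hahn--Banach and Riesz lead to a vector measure whose divergence is a measure. A deep theorem of Smirnov \cite{Smi} decomposes it into Lipschitz curves, and along these curves one applies a fundamental theorem of calculus for $\CK$, which has to be established first. Rodr\'iguez-Arenas and Wengenroth \cite{RW} have since streamlined the proof of Smirnov's theorem. It still involves Liouville's theorem on flows, weak limits of measures on a space of curves, and a passage to $\R^{d+1}$. For a related density problem in metric Sobolev spaces there is a direct method of Eriksson-Bique \cite{EB}, which minimizes over discrete paths and extracts limit curves with the Arzel\`a--Ascoli theorem.

In this note we prove the density theorem, for jets and for arbitrary $K$, without duality, measures or curves. The approximations are the explicit functions
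\[
\frac1n\log\left(e^{np_1}+\dots+e^{np_m}\right)
\]
with quadratic polynomials $p_1,\dots,p_m$. None of the cited results is used in the proof.

The devices themselves are old. Taking maxima over a finite subcover is the lattice argument in the Stone--Weierstrass theorem \cite{Sto}. The closest idea is Richberg's method of smoothing plurisubharmonic functions \cite{Ric}, extended to general subsolutions by Harvey, Lawson and Pli\'s \cite{HLP}: local approximations which lie above the given function in the middle of a ball, and below it near the boundary, are glued by a regularized maximum. Azagra \cite{Aza} uses smooth maxima for the $C^1$-approximation of convex functions. Slightly raised paraboloids are familiar from Perron's method for viscosity solutions \cite[Section 4]{CIL}, and the logarithm of a sum of exponentials is a standard substitute for the maximum \cite[Section 3.1.5]{BV}. Our contribution is the observation that the pointwise condition \eqref{differ} already supplies the local pieces for such a gluing, whatever the geometry of $K$.

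\bigskip

Section 2 constructs the paraboloids, and Section 3 glues them together, which completes the proof. In Section 4 we note that the two integral formulas behind the original argument now follow from the theorem.

\section{Paraboloids}

In a maximum of several functions which lies above $f$, each function matters only at the points where it exceeds $f$. It is thus enough to find functions which approximate the jet at those points. To get one, we raise the tangent plane at $x$ a little and bend it downwards.

\begin{Prop}\label{prop:par}
Let $(f,df)\in\J$, $\eps>0$ and $x\in K$. There is a quadratic polynomial $p$ with $p(x)>f(x)$ such that every $y\in K$ with $p(y)>f(y)$ satisfies
\begin{equation}\label{good}
p(y)\le f(y)+\eps\quad\text{and}\quad |dp(y)-df(y)|\le5\eps .
\end{equation}
\end{Prop}

\begin{proof}
The remainder $R(y)=f(y)-f(x)-\langle df(x),y-x\rangle$ is continuous and hence bounded on $K$. By \eqref{differ} and the continuity of $df$ there is $\rho\in(0,\frac12]$ with
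\begin{equation}\label{local}
|R(y)|\le\eps|y-x|\quad\text{and}\quad|df(y)-df(x)|\le\eps
\end{equation}
for all $y\in K$ with $|y-x|\le\rho$. We choose $r\in(0,\rho]$ with $r\|R\|_K\le\eps\rho^2$ and set
\[
p(y)=f(x)+\langle df(x),y-x\rangle+\eps r-\frac{2\eps}{r}|y-x|^2 .
\]
Then $p(x)=f(x)+\eps r>f(x)$.

Let $y\in K$ with $|y-x|\ge r$. We have $|R(y)|\le\frac{\eps}{r}|y-x|^2$, by \eqref{local} if $|y-x|\le\rho$ and by the choice of $r$ otherwise. Therefore
\[
p(y)-f(y)=\eps r-\frac{2\eps}{r}|y-x|^2-R(y)\le\eps r-\frac{\eps}{r}|y-x|^2\le0 .
\]
Thus $p(y)>f(y)$ is only possible for $|y-x|<r$, and then \eqref{local} gives
\begin{align*}
p(y)-f(y)&\le\eps r+|R(y)|\le2\eps r\le\eps,\\
|dp(y)-df(y)|&\le|df(x)-df(y)|+\frac{4\eps}{r}|y-x|\le5\eps .\qedhere
\end{align*}
\end{proof}

\section{Density of smooth functions}

We now take the maximum of finitely many of these paraboloids and round off its edges.

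\begin{Thm}[Frerick, Loosveldt, Wengenroth]\label{thm:dense}
For every compact $K\subseteq\R^d$, the jets $(\varphi|_K,d\varphi|_K)$ with $\varphi\in\Dd$ are dense in $\J$. Consequently, $\E$ is dense in $\J$ and $\Cr$ is dense in $\CK$.
\end{Thm}

\begin{proof}
Fix $(f,df)\in\J$ and $\eps>0$. For the polynomials $p$ from Proposition \ref{prop:par}, the sets $\{y\in K:p(y)>f(y)\}$ form an open cover of $K$. Hence finitely many of these polynomials $p_1,\dots,p_m$ satisfy $\max_jp_j>f$ on $K$. By continuity and compactness there is $\delta>0$ with $\max_jp_j\ge f+\delta$ on $K$, and together with \eqref{good} this gives
\begin{equation}\label{max}
f+\delta\le\max_{1\le j\le m}p_j\le f+\eps\quad\text{on $K$.}
\end{equation}
For $n\in\N$ we define $\varphi_n\in C^\infty(\R^d)$ by
\[
\varphi_n=\frac1n\log\sum_{j=1}^me^{np_j}.
\]
The sum lies between its largest term and $m$ times that term, so \eqref{max} yields
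\[
\|\varphi_n-f\|_K\le\eps+\frac{\log m}{n}.
\]
The derivative of $\varphi_n$ is the convex combination
\[
d\varphi_n=\sum_{j=1}^mw_j\,dp_j\quad\text{with}\quad w_j=\frac{e^{np_j}}{\sum_{k=1}^me^{np_k}} .
\]
Let $y\in K$ and $1\le j\le m$. If $p_j(y)>f(y)$, then $|dp_j(y)-df(y)|\le5\eps$ by \eqref{good}. If $p_j(y)\le f(y)$, then $w_j(y)\le e^{-n\delta}$, because the denominator is at least $e^{n(f(y)+\delta)}$ by \eqref{max}. Since $d\varphi_n-df=\sum_jw_j(dp_j-df)$ on $K$, we obtain
\[
\|d\varphi_n-df\|_K\le5\eps+e^{-n\delta}\sum_{j=1}^m\|dp_j-df\|_K .
\]
As $m$, $\delta$ and the $p_j$ do not depend on $n$, we have $\|\varphi_n-f\|_K+\|d\varphi_n-df\|_K\le7\eps$ for large $n$. Multiplying $\varphi_n$ by a test function which equals $1$ near $K$ gives an element of $\Dd$ with the same jet on $K$. This proves the first assertion.

The other two follow because jets of test functions belong to $\E$ by Taylor's formula, and because $\|\varphi|_K-f\|_{\CK}\le\|\varphi-f\|_K+\|d\varphi-df\|_K$.
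\end{proof}

\begin{Rmk}
The usual way of gluing is to form $\sum_j\psi_jp_j$ with a partition of unity $(\psi_j)_j$. The derivative then contains the term $\sum_j(p_j-f)\,d\psi_j$, and in \cite[Section 4]{FLW} a geometric hypothesis, the Whitney regularity of $K$, is imposed to make this approach work. The weights $w_j$ above also form a partition of unity, but one for which $\sum_jw_j\,dp_j$ is itself a gradient. They are therefore never differentiated, and neither the sizes of the sets in the cover nor the number of their overlaps has to be controlled.
\end{Rmk}

\section{Integral formulas}

The proof in \cite{FLW} starts with formula (a) below, passes to (b) by Smirnov's theorem, and obtains the density from (b). Since we have used neither formula, the order can be reversed. Path integrals are understood in the Riemann--Stieltjes sense.

\begin{Prop}
Let $(f,df)\in\J$.
\begin{enumerate}
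\item[(a)] Every rectifiable path $\gamma:[a,b]\to K$ satisfies
\[
\int_\gamma df=f(\gamma(b))-f(\gamma(a)).
\]
\item[(b)] If $\mu,\mu_1,\dots,\mu_d$ are finite signed Borel measures on $K$ with $\mu=\sum_k\partial_k\mu_k$ as distributions on $\R^d$, then the components $d_kf$ of $df$ satisfy
\[
\int f\,d\mu=-\sum_{k=1}^d\int d_kf\,d\mu_k .
\]
\end{enumerate}
\end{Prop}

\begin{proof}
Both sides of each formula are continuous linear functionals on $\J$. For the path integral this follows from $|\int_\gamma df|\le L\|df\|_K$, where $L$ is the length of $\gamma$. By Theorem \ref{thm:dense} it thus suffices to consider the jet of some $\varphi\in\Dd$. Then (b) is the definition of distributional derivatives. For (a), take a partition $a=t_0<\dots<t_N=b$ and put $z_i=\gamma(t_i)$. Taylor's formula gives a constant $c$, depending only on $\varphi$, with
\[
\Big|\varphi(z_N)-\varphi(z_0)-\sum_{i=1}^N\langle d\varphi(z_{i-1}),z_i-z_{i-1}\rangle\Big|\le cL\max_{1\le i\le N}|z_i-z_{i-1}| ,
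\]
and the right-hand side tends to $0$ with the mesh of the partition.
\end{proof}

\end{document}
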